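# Fan quasicrystals: exact mean-field ground states of spin-orbit coupled dipolar bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the mean-field energy of quasi-two-dimensional Rashba-coupled dipolar bosons over all superpositions of plane waves on the Rashba ring, without restricting their number, directions, weights or phases. We prove that the ground state is a quasicrystal when the dipolar interaction dominates and $k_0d_z$ is large, apart from at most countably many values of $k_0d_z$. This quasicrystal is not one of the symmetric stars proposed earlier, which attain asymptotically at most three quarters of its binding energy. It is a narrow fan of $N\propto(k_0d_z)^{2/3}$ condensates. We find its energy, width, spacing and weights to leading order, with exact constants. At smaller $k_0d_z$ we obtain the exact boundary of the uniform phase, identify the phase just beyond it, and give a window in which the hexagonal crystal is the global minimum.

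---

Bosons with Rashba spin-orbit coupling have a ring of degenerate single-particle ground states, so even weak interactions decide how they order. Contact interactions select a plane wave or a spin stripe [1]. Gopalakrishnan, Martin and Demler (GMD) proposed that dipolar interactions select quasicrystals [2]. They compared states built from $M$ equally weighted pairs of opposite momenta, and reported that the best are always regular stars. In their phase diagram $M$ grows in proportion to $k_0d_z$, where $k_0$ is the ring radius and $d_z$ the layer thickness. Later work has addressed phason modes [3], other routes to bosonic quasicrystals [4–7], and multi-momentum condensates in moat bands [8]. These studies rely on symmetry arguments, chosen trial states or numerics. To our knowledge, the unrestricted minimization problem of Ref. [2] has not been solved in the regime where quasicrystals were predicted.

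In this Letter we solve it at large $k_0d_z$. The ground state is indeed quasicrystalline, but the predicted sequence of stars is incorrect there. The spinors of distant points on the ring overlap poorly, which weakens their attraction and draws the condensates together into a fan. All results are proved within the approximation of Ref. [2], namely mean-field theory with the condensate confined to the ring.

*Model.* The lower-band states on the ring are $e^{i\mathbf k\cdot\mathbf r}\chi(\theta)$, where $\mathbf k=k_0(\cos\theta,\sin\theta)$ and $\chi(\theta)=(e^{-i\theta/2},e^{i\theta/2})^T/\sqrt2$. They all have the same kinetic energy. We write the density-density interaction of Refs. [2,9] as

$$U(q)=U_1[G(qd_z)-\eta],\qquad G(y)=\Big\langle\frac{u^2}{y^2+u^2}\Big\rangle ,\tag{1}$$

where $U_1>0$ and $\langle\cdot\rangle$ averages over a standard normal variable $u$. For $y\ge0$ this gives $G(y)=1-\sqrt{\pi/2}\,y\,e^{y^2/2}\,\mathrm{erfc}(y/\sqrt2)$.

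The parameter $\eta$ measures the attractive tail. In the notation of Ref. [2], $\eta=(1-2g_0/g_d)/3$, so a purely dipolar gas has $\eta=1/3$. We take $0<\eta<1$ and set $\kappa=k_0d_z$.

For $y>0$, the function $G$ is analytic and decreases strictly from 1 to 0, while $y^2G$ increases to 1. Hence

$$G\le y^{-2},\qquad |yG'|\le2G.\tag{2}$$

Our proofs use only that $u$ has a probability density and that $\langle u^2\rangle=1$. They therefore also cover non-Gaussian transverse profiles.

*Mean-field analysis.* Any finite or countable superposition on the ring, with mean density $n$, can be written as

$$\phi=\sqrt n\sum_i\Big[a_ie^{i\mathbf k_i\cdot\mathbf r}\chi(\theta_i)+b_i^*e^{-i\mathbf k_i\cdot\mathbf r}\chi(\theta_i+\pi)\Big],\tag{3}$$

with the $\theta_i$ distinct modulo $\pi$. We call each term a mode. The doublet $z_i=(a_i,b_i)$ has a weight $p_i=|z_i|^2>0$ and a unit Bloch vector $\mathbf s_i$, and $\sum_ip_i=1$.

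Put $\theta_{ij}=\theta_i-\theta_j$ and $t_{ij}=\mathbf s_i\cdot\mathbf s_j$. The interaction energy is $n^{-2}\sum_{\mathbf q}U(q)|\rho_{\mathbf q}|^2=U(0)+U_1E$, where

$$E=\sum_{i\ne j}p_ip_jW_{ij},\qquad W_{ij}=\frac{1+t_{ij}}2V(\theta_{ij})+\frac{1-t_{ij}}2V(\pi-\theta_{ij}),\tag{4}$$

$$V(\theta)=\cos^2\tfrac\theta2\,\big[G(2\kappa\sin\tfrac\theta2)-\eta\big].$$

This is a classical Heisenberg model whose sites can move and exchange weight. A *ground state* is a minimizer of $E$ among all states (3).

A common SU(2) rotation of all doublets leaves the density unchanged at every point. This extends the familiar degeneracy between the plane wave and the spin stripe [1]. The paired states of GMD have every $\mathbf s_i$ on the equator. We call states *equivalent* if they differ by this SU(2), by a spatial rotation, or by the overall phases of the $z_i$.

**Theorem 1.** Ground states exist, and each has finitely many modes. Define $\kappa_c$ by $G(2\kappa_c)=\eta$, that is, by $U(2k_0)=0$.

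(a) For $\kappa\le\kappa_c$, every ground state is equivalent to a plane wave. For $\kappa>\kappa_c$, every ground state has a modulated density.

(b) For $\kappa$ slightly above $\kappa_c$, every ground state is equivalent to two plane waves of equal weight, at an angle $\theta_*$ that minimizes $V$. The density contrast $\cos(\theta_*/2)$ tends to zero as $\kappa\downarrow\kappa_c$.

(c) Evaluate $G$ and $B=-yG'(y)$ at $y=\sqrt3\kappa$. If $G+B/8<\eta<G+B/2$, every ground state is equivalent to three plane waves of equal weight at $120^\circ$.

The paired form of the state in (c) is a hexagonal state of the type found by GMD, so that phase is confirmed. Part (b) shows that density order first appears continuously and with asymmetric angles, whereas Ref. [2] found symmetric states and first-order transitions.

We now turn to large $\kappa$. The anisotropy of a state is measured by $Q=\sum_ip_ie^{2i\theta_i}$. It vanishes for every regular star with $M\ge2$. More generally, it vanishes whenever the momentum distribution has a rotational symmetry of order three or more.

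**Theorem 2.** Let $L=\kappa\sqrt\eta$.

(a) Every state with $Q=0$ has $E\ge-3\eta/4$. If $L\ge16$, none of them is a ground state.

(b) If $L\ge80$, every ground state is equivalent to a fan,

$$\phi=\sum_{i=1}^N\sqrt{np_i}\;e^{i\mathbf k_i\cdot\mathbf r}\chi(\theta_i),\tag{5}$$

with $N\ge13$ and all $\theta_i$ in an arc shorter than $\arccos(1/3)$.

(c) Fix $\eta$. For all but countably many $\kappa$ with $L\ge80$, every ground state is a quasicrystal: the Bragg vectors of its density generate a $\mathbb Z$-module of rank at least three.

The paired form of Eq. (5) consists of two opposite fans. The trial state that proves (a) has equal weights, so its paired form lies within GMD's own ansatz.

To describe the fan, let $\ell$ be the unique positive root of

$$\Big\langle\Big(\frac{\pi u/\ell}{\sinh(\pi u/\ell)}\Big)^2\Big\rangle=1-\eta.\tag{6}$$

Then define

$$\gamma=\ell\Big[\eta+2\sum_{m\ge1}G(m\ell)\Big],\qquad w=\Big(\frac{3\gamma}{\eta\kappa}\Big)^{1/3},\qquad\sigma(x)=\tfrac34(1-x^2)_+ .$$

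**Theorem 3.** Fix $\eta$ and let $\kappa\to\infty$. Write any ground state in the form (5), with $\sum_ip_i\theta_i=0$. Then

$$E=-\eta+\tfrac3{10}\eta w^2[1+o(1)],\qquad \max_i|\theta_i|=w[1+o(1)],\qquad N=\frac{2\kappa w}{\ell}[1+o(1)].\tag{7}$$

All but a vanishing fraction of the modes lie at a momentum distance $[\ell+o(1)]/d_z$ from the next mode and have weight

$$p_i=\frac{\ell}{\kappa w}\,[\sigma(\theta_i/w)+o(1)].$$

The exponents have a simple origin. Neighboring condensates repel within a momentum distance of order $1/d_z$, so a fan of half-width $w$ holds $N\sim\kappa w$ of them. The repulsion and the absent self-attraction cost an energy of order $1/N$. The overlap factor $\cos^2(\theta/2)$ costs an energy of order $w^2$. Balancing the two gives $w\sim\kappa^{-1/3}$ and $N\sim\kappa^{2/3}$. The fan thus approaches the full binding energy $\eta$, while no star can exceed $3\eta/4$.

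*Stability against collapse.* Equation (9) below shows that $E>-\eta$ for every state on the ring. The total interaction energy therefore exceeds $U_1(1-2\eta)$, which is positive for $\eta\le1/2$. This range includes the purely dipolar gas, so the fan does not collapse under uniform compression. We make no claim about collapse involving momenta far from the ring.

*Symmetries and gapless modes.* The energy of a fan is independent of its $N$ phases, of the common direction of the $\mathbf s_i$, and of its orientation in the plane. Corrections beyond Eq. (4) can lift some of these degeneracies. In the counting of Lifshitz [3], a module of rank $r$ carries $r-2$ phasons protected by translation symmetry. The quasicrystals of Theorem 2(c) therefore have at least one. Their aperiodicity does not come from a forbidden rotational symmetry. It arises because the optimal angles cannot stay at commensurate values as $\kappa$ varies.

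*Experimental feasibility.* In time of flight, a fan would appear as one arc of peaks or two opposite arcs, under a parabolic envelope. The threshold $L\ge80$ is sufficient but not optimized, and it lies well beyond the parameters estimated in Ref. [2].

The restriction to the ring also requires weak coupling. Harmonics $\mathbf k_i+\mathbf k_j-\mathbf k_l$ of neighboring modes miss the ring by about $\ell^2/(k_0d_z^2)$. This suggests the condition $nU_1\ll\hbar^2\ell^4/(mk_0^2d_z^4)$, which is an estimate and not a theorem. A star with the same spacing faces the same condition.

*Conclusion.* We have proved that Rashba-coupled dipolar bosons have quasicrystalline mean-field ground states, and have determined their structure at large $k_0d_z$. Fans replace the infinite sequence of stars proposed in Ref. [2]. The intermediate regime remains open. In particular, we have not decided whether the $M=5$ star is a ground state somewhere in the range $L<16$.

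---

## Supplemental Material

### Energy functional and minimizers

Since $\chi(\theta)^\dagger\chi(\theta')=\cos[(\theta-\theta')/2]$, the density of the state (3) has the following Fourier amplitudes, in units of $n$:

- $z_j^\dagger z_i\cos(\theta_{ij}/2)$ at $\mathbf k_i-\mathbf k_j$, for $i\neq j$;
- $(a_ib_j-a_jb_i)\sin(\theta_{ij}/2)$ at $\mathbf k_i+\mathbf k_j$, and its conjugate at $-\mathbf k_i-\mathbf k_j$;
- zero at $\pm2\mathbf k_i$.

A nonzero vector shorter than $2k_0$ is a difference of two ring points in exactly two ways, $(\mathbf k,\mathbf k')$ and $(-\mathbf k',-\mathbf k)$. The listed wave vectors are therefore distinct. Equation (4) follows from

$$|z_j^\dagger z_i|^2=p_ip_j\frac{1+t_{ij}}2,\qquad |a_ib_j-a_jb_i|^2=p_ip_j\frac{1-t_{ij}}2.$$

The labels $(\theta_i,\mathbf s_i)$ and $(\theta_i+\pi,-\mathbf s_i)$ describe the same mode. We call these its two representatives.

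For paired states of equal weight and constant $U$, Eq. (4) reproduces Eq. (7) of Ref. [2]. For general $U$, we find that the last two terms of their $F^\pm_{ij}$ have coefficients of magnitude 2, where the arXiv version prints 1. These terms cancel when $U$ is constant.

*Existence.* We use the weight-transfer argument of Motzkin and Straus [10]. Let $\Phi_i=\sum_{j\ne i}p_jW_{ij}$. Moving weight $\epsilon$ from mode $j$ to mode $i$ changes $E$ by

$$2\epsilon(\Phi_i-\Phi_j)-2\epsilon^2W_{ij}.$$

Consider finite lists $(p_i,\theta_i,\mathbf s_i)$, temporarily allowing angles to coincide modulo $\pi$. Such coincident pairs have $W_{ij}\ge0$. Whenever $W_{ij}\ge0$, the change above is concave in $\epsilon$, so one of the two modes can be emptied without raising $E$. Every list thus reduces to a genuine state with all $W_{ij}<0$.

The kernel $W$ is continuous on a compact set and equals $1-\eta>0$ on the diagonal. Lists with all $W_{ij}\le0$ therefore have bounded length, and a minimum over finite lists exists by compactness. Countable states cannot do better, since their energies are limits of those of finite states.

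In any ground state the transfer can be made in both directions, so

$$W_{ij}\le0\quad(i\neq j),\qquad\Phi_i=E\quad\text{for all }i.\tag{8}$$

In particular, every ground state has finitely many modes.

### Uniform, two-wave and hexagonal phases

*Theorem 1(a).* For $\kappa\le\kappa_c$ we have $V>0$ except at $\theta=\pi$. Distinct modes then have $W_{ij}>0$, so only one mode can be occupied. For $\kappa>\kappa_c$ we have $\min V<0$, and two plane waves give $E=\frac12\min V<0$. A uniform density has $E=0$.

*Theorem 1(b).* Just above $\kappa_c$, $V(\theta)\le0$ only for $|\pi-\theta|\le\epsilon$, where $\epsilon\to0$ as $\kappa\downarrow\kappa_c$. By Eq. (8), we can choose representatives with all $|\theta_{i1}|\le\epsilon$. Then $V(\theta_{ij})\to1-\eta$ and $V(\pi-\theta_{ij})\to0$. For small $\epsilon$, the condition $W_{ij}\le0$ therefore forces $t_{ij}<-1/2$.

Three unit vectors cannot satisfy this pairwise, because $|\mathbf s_1+\mathbf s_2+\mathbf s_3|^2\ge0$. So there are exactly two modes, and $E=2p_1p_2W_{12}\ge\frac12\min V$. Equality requires $p_1=p_2$, $t_{12}=-1$, and that $\pi-\theta_{12}$ minimize $V$. Changing the representative of one mode gives the stated form.

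*Theorem 1(c).* We use a linear-programming bound of the kind in Ref. [11]. Put $\Delta=\eta-G(\sqrt3\kappa)$ and $P(\theta)=c_0+c_1\cos\theta+c_2\cos2\theta$, with

$$c_0=-\frac\Delta6,\qquad c_1=\frac{B-2\Delta}{36},\qquad c_2=\frac{8\Delta-B}{36}.$$

The hypothesis says that $c_1,c_2>0$. We have $P(0)=0$ and $P(\pi)=-2c_1$. At $\theta=2\pi/3$,

$$P=V=-\frac\Delta4,\qquad P'=V'=\frac{6\Delta-B}{8\sqrt3}.$$

In the variable $\tau=\sin^2(\theta/2)$, the function $P$ is quadratic, while

$$V=\Big\langle\frac{\beta(1+\beta)}{\beta+\tau}-\beta\Big\rangle-\eta(1-\tau),\qquad\beta=\frac{u^2}{4\kappa^2}.$$

Thus $d^3V/d\tau^3<0$. The ratio $(V-P)/(\tau-\frac34)^2$ is a second divided difference of $V$ minus a constant, so it decreases in $\tau$. At $\tau=1$ it equals $32c_1>0$. Hence $V\ge P$, with equality only at $\theta=\pm2\pi/3$.

Replace $V$ by $P$ in Eq. (4). Since $P(0)=0$, we may include the terms $i=j$, and obtain

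$$E\ge c_0+c_1\Big|\sum_ip_i\xi_i\Big|^2+c_2|Q|^2\ge c_0 .$$

Here $\xi_i=\mathbf s_i\otimes\hat{\mathbf k}_i$ is a unit vector in $\mathbb R^6$, and $\xi_i\cdot\xi_j=t_{ij}\cos\theta_{ij}$.

The three-wave state attains $c_0$. Conversely, equality requires $Q=0$. It also requires every pair to have representatives with $\theta_{ij}=\pm2\pi/3$ and $t_{ij}=1$. These conditions leave only the three-wave state. ∎

### Stars and fans

Define

$$g(\theta)=\cos^2\tfrac\theta2\,G(2\kappa\sin\tfrac\theta2),\qquad R_{ij}=\frac{1+t_{ij}}2g(\theta_{ij})+\frac{1-t_{ij}}2g(\pi-\theta_{ij})\ge0.$$

Then $W_{ij}=R_{ij}-\frac\eta2(1+\xi_i\cdot\xi_j)$. The excess energy $D=E+\eta$ of any state is

$$D=\sum_ip_iD_i,\qquad D_i=\eta p_i+\frac\eta4\sum_jp_j|\xi_i-\xi_j|^2+\sum_{j\ne i}p_jR_{ij}.\tag{9}$$

Every term is nonnegative. Since $D_i=\Phi_i+\eta$, Eq. (8) gives $D_i=D$ for every mode of a ground state.

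*Trial state.* Take $N\le L^2$ modes with equal weights, parallel $\mathbf s_i$, and angular spacing $\delta=(8\pi^2/L^2N^3)^{1/4}$. Then $N\delta<\pi$. For $|\theta|\le\pi$, Eq. (2) gives $g(\theta)\le(\kappa\theta)^{-2}$. Bounding the three terms of Eq. (9) in turn,

$$\frac D\eta\le\frac1N+\frac{N^2\delta^2}{24}+\frac{\pi^2}{3NL^2\delta^2}=\frac1N+\frac\pi L\sqrt{\frac N{18}}.\tag{10}$$

Three choices of $N$ bound the ground-state energy:

- $N=12$ gives $D<\eta/4$ for $L\ge16$;
- $N=36$ gives $D<\eta/12$ for $L\ge80$;
- $N=\lceil L^{2/3}\rceil$ gives $D=O(\kappa^{-2/3})$ at fixed $\eta$.

*Theorem 2(a).* Regard $X=\sum_ip_i\xi_i$ as a $3\times2$ matrix with Frobenius norm $|X|$. The largest eigenvalue of $\sum_ip_i\hat{\mathbf k}_i\hat{\mathbf k}_i^T$ is $(1+|Q|)/2$. Therefore

$$|X|^2=\sum_ip_i\,\mathbf s_i\cdot X\hat{\mathbf k}_i\le\Big(\sum_ip_i|X\hat{\mathbf k}_i|^2\Big)^{1/2}\le|X|\sqrt{\frac{1+|Q|}2}.$$

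Keeping only the middle term of Eq. (9) gives

$$D\ge\frac\eta2(1-|X|^2)\ge\frac\eta4(1-|Q|).$$

So $Q=0$ implies $D\ge\eta/4$, which the trial state beats for $L\ge16$.

*Theorem 2(b).* Consider a ground state, for which $D<\eta/12$. From $D_i=D$ we get $p_i<1/12$, so there are at least 13 modes. We also get $\sum_jp_j|\xi_i-\xi_j|^2\le4D/\eta$ for every $i$. The triangle inequality in $L^2(p)$ then gives $|\xi_i-\xi_j|\le4\sqrt{D/\eta}$, that is,

$$t_{ij}\cos\theta_{ij}\ge1-8D/\eta>\tfrac13\quad\text{for all }i,j.\tag{11}$$

Choose representatives with $|\theta_{i1}|<\pi/2$, so that $t_{i1}>0$. Suppose that some $\cos\theta_{ij}<0$, and hence $t_{ij}<0$.

If three unit vectors have inner products $x,y,z$ with $xyz<0$, their Gram determinant gives $x^2+y^2+z^2<1$. This applies both to $\hat{\mathbf k}_1,\hat{\mathbf k}_i,\hat{\mathbf k}_j$ and to $\mathbf s_1,\mathbf s_i,\mathbf s_j$. By Cauchy–Schwarz, the three products $t\cos\theta$ then sum to less than 1, contradicting Eq. (11). Hence

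$$\cos\theta_{ij}\ge1-8D/\eta>\tfrac13,\qquad t_{ij}>0\qquad\text{for all }i,j.\tag{12}$$

It remains to show that the $\mathbf s_i$ are exactly parallel. Let $\bar{\mathbf s}=\sum_ip_i\mathbf s_i$ and $\Sigma=\sum_ip_i|\mathbf s_i-\bar{\mathbf s}|^2$. Aligning all the $\mathbf s_i$ lowers the energy by

$$\frac14\sum_{i\ne j}p_ip_j|\mathbf s_i-\mathbf s_j|^2\big[\eta\cos\theta_{ij}+g(\pi-\theta_{ij})-g(\theta_{ij})\big].$$

We bound this from below using Eq. (12) and three facts:

- $\sum_{i,j}p_ip_j|\mathbf s_i-\mathbf s_j|^2=2\Sigma$;
- $|\mathbf s_i-\mathbf s_j|^2\le2|\mathbf s_i-\bar{\mathbf s}|^2+2|\mathbf s_j-\bar{\mathbf s}|^2$;
- $\sum_{j\ne i}p_jg(\theta_{ij})\le2\sum_{j\ne i}p_jR_{ij}\le2D$, because $t_{ij}>0$.

The gain is at least $\frac14[2(\eta-8D)-8D]\Sigma=\frac12(\eta-12D)\Sigma$. Minimality forces $\Sigma=0$. An SU(2) rotation then sets every $b_i=0$, which gives Eq. (5). ∎

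### Aperiodicity

We prove Theorem 2(c). The density of a fan has a nonzero amplitude at every $\mathbf k_i-\mathbf k_j$, and these vectors span the plane. If they generate a module of rank two, that module is a lattice.

In lattice coordinates with origin $\mathbf k_1$, the ring is then an ellipse through $N\ge5$ integer points, no three of them collinear. These points determine the ellipse, and hence the angles $\theta_i$ up to rotation and reflection. So only countably many sets of angles give rank two. It suffices to show that each such set can be a ground-state fan for only countably many $\kappa$.

Fix distinct angles $\theta_1,\dots,\theta_N$ in an arc shorter than $\pi/2$. Stationarity in the angles and in the weights requires

$$\sum_{j\ne i}V'(\theta_{ij})\,p_j=0,\qquad\sum_{j\ne i}V(\theta_{ij})\,p_j-E=0\qquad(i=1,\dots,N).$$

This is a homogeneous linear system for $(p_1,\dots,p_N,E)$. Its $2N\times(N+1)$ matrix $A(\kappa)$ is real-analytic for $\kappa>0$.

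By Eq. (2), $A(\kappa)$ converges as $\kappa\to\infty$, with $V\to-\frac\eta2(1+\cos\theta)$ and $V'\to\frac\eta2\sin\theta$. Let $(p,E)$ be a real null vector of the limit, and put $Z=\sum_jp_je^{i\theta_j}$.

The first set of equations makes $Z$ a real multiple of every $e^{i\theta_i}$, so $Z=0$. The second set then reads $\eta p_i=E+\frac\eta2\sum_jp_j$, so all the $p_i$ are equal. But $\sum_je^{i\theta_j}\ne0$ on such an arc. Hence $p=0$ and $E=0$.

The limit therefore has full column rank, and some maximal minor of $A(\kappa)$ is not identically zero. Its zeros are isolated, and the system has a nonzero solution only at those zeros. ∎

### Spacing, weights and energy of the fan

We first construct an auxiliary function, following the method of Cohn and Kumar [11]. Related one-sided approximations of a Lorentzian appear in Ref. [12]. Here the number of points and their weights are free, and Eq. (6) is the condition that makes the bound sharp.

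**Lemma.** There is an even continuous function $f$ with the following properties.

(i) $0\le f\le G$ and $f(0)=\eta$. Moreover, $f(y)=G(y)$ exactly when $y\in\ell\mathbb Z\setminus\{0\}$.

(ii) The transform $\hat f(k)=\int f(y)e^{-iky}dy$ is positive for $|k|<2\pi/\ell$ and zero otherwise, and $\hat f(0)=\gamma$.

*Proof.* The left side of Eq. (6) increases strictly from 0 to 1 with $\ell$, so the root exists and is unique. Put $S(y)=\sin(\pi y/\ell)/(\pi y/\ell)$, and define

$$f=\langle f_u\rangle,\qquad f_u(y)=\frac{u^2}{y^2+u^2}\Big[1-\frac{S(y)^2}{S(iu)^2}\Big].$$

Property (i) follows from $0\le S(y)^2\le1\le S(iu)^2$ and Eq. (6).

For (ii), write $S(y)^2=\int T(k')e^{ik'y}dk'$. Here $T$ is an even triangle function that is positive exactly for $|k'|<2\pi/\ell$. Then $S(iu)^2=\int T(k')e^{uk'}dk'$. For $u>0$ and $k\ge0$,

$$\hat f_u(k)=\frac{\pi u}{S(iu)^2}\int T(k')\big[e^{-u(k-k')}-e^{-u|k-k'|}\big]dk'.$$

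The bracket is positive for $k'>k$ and zero otherwise. This proves the claims about the sign and support of $\hat f$. Poisson summation now gives

$$\sum_mf(m\ell)e^{-ikm\ell}=\frac1\ell\sum_m\hat f(k+2\pi m/\ell)>0\quad\text{for all }k.\tag{13}$$

Setting $k=0$ yields $\hat f(0)=\gamma$. ∎

*Energy and envelope.* Set $\Lambda=\kappa w$, so that $\Lambda\eta w^2=3\gamma$. Introduce

$$x_i=\theta_i/w,\qquad y_i=\Lambda x_i,\qquad q_i=\Lambda p_i,\qquad\mu=\sum_ip_i\delta_{x_i}.$$

By Eqs. (10) and (12), the $x_i$ are uniformly bounded. By Eq. (2), $g(\theta_{ij})=G(y_i-y_j)[1+O(w^2)]$. Equation (9) becomes

$$\frac D{\eta w^2}=[1+O(w^2)]\Big[\frac{\Lambda H}{3\gamma}+\frac12\int x^2d\mu\Big],\qquad H=\eta\sum_ip_i^2+\sum_{i\ne j}p_ip_jG(y_i-y_j).\tag{14}$$

For an upper bound, take $y_m=m\ell$ and $p_m\propto\sigma(m\ell/\Lambda)$. The inequality $2p_ip_j\le p_i^2+p_j^2$ gives $H\le(\gamma/\ell)\sum_mp_m^2$. Therefore

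$$\limsup\frac D{\eta w^2}\le I[\sigma]=\frac3{10},\qquad\text{where}\quad I[\nu]=\frac13\int\nu^2+\frac12\int x^2\nu .$$

For the lower bound, the Lemma gives the identity

$$\Lambda H=\frac1{2\pi}\int\hat f(k/\Lambda)|\hat\mu(k)|^2dk+\frac1\Lambda\sum_iq_iK_i,\tag{15}$$

where $K_i=\sum_{j\ne i}q_j(G-f)(y_i-y_j)\ge0$.

Take any sequence of ground states with $\kappa\to\infty$, and pass to a subsequence along which $\mu$ converges weakly. By Fatou's lemma, the limit has a density $\nu\in L^2$, and $\liminf D/\eta w^2\ge I[\nu]$. For any probability density $\nu$,

$$I[\nu]-I[\sigma]=\frac13\int(\nu-\sigma)^2+\frac12\int_{|x|>1}(x^2-1)\,\nu .$$

Hence $\nu=\sigma$. This proves the energy formula in Eq. (7).

Because the two bounds match, the first term of Eq. (15) tends to $\gamma\int\sigma^2$ and the second tends to zero. The function $\hat f(k/\Lambda)^{1/2}\hat\mu(k)$ thus converges to $\gamma^{1/2}\hat\sigma(k)$ pointwise, and its $L^2$ norm converges to the norm of the limit. It therefore converges in $L^2$.

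Define $F(y)=\sum_jq_jf(y-y_j)$. The transform of $F(\Lambda x)$ is $\hat f(k/\Lambda)\hat\mu(k)$, so

$$F(\Lambda x)\to\gamma\sigma(x)\ \text{ in }L^2(dx),\qquad\frac1\Lambda\sum_iq_iK_i\to0.\tag{16}$$

*Width.* Multiply $D_i=D$ by $\Lambda$, and use $\Lambda D\to9\gamma/10$ and $\int x^2d\mu\to1/5$. Uniformly in $i$,

$$\eta q_i+\sum_{j\ne i}q_jG(y_i-y_j)=\tfrac34\gamma(1-x_i^2)+o(1).\tag{17}$$

The left side is nonnegative, so $|x_i|\le1+o(1)$. Together with $\mu\to\sigma$, this proves the width formula.

*Local order.* Equation (17) bounds the $q_i$ uniformly. The condition $W_{ij}\le0$ gives $|y_i-y_j|\ge G^{-1}(\eta)>0$. The modes are therefore uniformly separated, and all sums involving $G$ or $f$ have uniformly small tails.

For each integer $Y\geq 1$, consider

$$\int_{-Y}^Y|F(\Lambda x+y)-\gamma\sigma(x)|^2dy+\sum_{|y_i-\Lambda x|\le Y}q_iK_i .$$

By Eq. (16), its integral over $x$ tends to zero. Along a subsequence, it therefore tends to zero for every $Y$ and almost every $x\in(-1,1)$.

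Fix such an $x$, and take any subsequential local limit $(\bar y_j,\bar q_j)$ of the shifted configurations $(y_i-\Lambda x,q_i)$. We allow limit points of weight zero. The limit satisfies

$$\sum_j\bar q_jf(y-\bar y_j)=\gamma\sigma(x)>0\quad\text{for all }y,\tag{18}$$

and $(G-f)(\bar y_i-\bar y_j)=0$ for any two distinct points of positive weight.

By the Lemma, the points of positive weight lie in a single coset of $\ell\mathbb Z$. On that coset, Eq. (18) is a convolution equation for a bounded sequence. Its kernel is summable, and its symbol (13) never vanishes. By Wiener's lemma [13] it has a unique bounded solution, namely the constant $\ell\sigma(x)$. The whole coset is thus occupied with this weight.

A limit point $\bar y$ of weight zero would have to lie off the coset. Equation (17) would then give $\sum_j\bar q_jG(\bar y-\bar y_j)=\gamma\sigma(x)$. This contradicts Eq. (18), because $G>f$ in every term. Every local limit is therefore a perfect lattice with spacing $\ell$ and weight $\ell\sigma(x)$.

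*Counting.* Let

$$J(x)=\sum_i\big(1-|y_i-\Lambda x|/\ell\big)_+ .$$

This function is uniformly bounded and vanishes for $|x|>1+o(1)$. It equals 1 for a perfect lattice, so it tends to 1 almost everywhere in $(-1,1)$. Dominated convergence gives $N\ell/\Lambda=\int J\,dx\to2$.

Now restrict the sum to modes whose gap to the next mode differs from $\ell$, or whose $q_i$ differs from $\ell\sigma(x_i)$, by more than a fixed $\epsilon>0$. The restricted sum tends to zero almost everywhere, so there are $o(N)$ such modes.

Every sequence of ground states has a subsequence with these properties. This proves Theorem 3. ∎
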